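\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cP{\mathcal P}\def\cH{\mathcal H}
\def\Ran{\R_{\mathrm{an}}}\def\Rans{\R_{\mathrm{an}^*}}
\def\RG{\R_{\mathcal G}}\def\RGs{\R_{\mathcal G^*}}
\def\fg{\mathfrak g}\def\fw{\mathfrak w}\def\fb{\mathfrak b}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\trdeg}{trdeg}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

\title{The Gamma function and P-recursive sequences\\ in Pfaffian closures}
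\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which classical functions are definable in the Pfaffian closure $\cP(\cR)$ of an o-minimal structure $\cR$. We first show that a germ in an o-minimal expansion of $\cR$, if it solves a linear difference equation, satisfies a differential equation definable in $\cR$ only when it satisfies a polynomial one over the Hardy field of $\cR$. We then deduce that Euler's Gamma function is not definable in $\cP(\Ran)$, nor even in $\cP(\Rans)$. More generally, the only P-recursive sequences that these structures interpolate are sums of rational functions times exponentials. Finally, we show that the zeta function is not definable in $\cP(\RG)$, and that the incomplete Gamma function is not definable in $\cP(\RGs)$, although this last structure defines both $\Gamma$ and $\zeta$.
\end{abstract}

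\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $\cR$ be an o-minimal expansion of the real field. Its \emph{Pfaffian closure} $\cP(\cR)$, constructed by Speissegger \cite{Spe99}, is an o-minimal expansion of $\cR$ that is closed under solving Pfaffian equations. For instance, if $g$ is $C^1$ and definable in $\cP(\cR)$, then every solution of $y'=g(x,y)$ on an interval is definable in $\cP(\cR)$. So is every function obtained from $\cR$ by finitely many exponentials, antiderivatives, compositions and inversions. We ask whether this is enough to reach the functions
\[
\Gamma(x)=\int_0^\infty e^{-u}u^{x-1}\,du,\qquad
\zeta(x)=\sum_{n\geq1}n^{-x},\qquad
E(x)=\int_1^\infty e^{-u}u^{-x}\,du
\]
on a half-line $(a,+\infty)$. The third one is the incomplete Gamma function $\Gamma(1-x,1)$. We take for $\cR$ the four standard structures of Table~\ref{tab}.

\begin{table}[ht]\centering
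\begin{tabular}{|l|l|c|c|c|}
\hline
$\cR$ & generated by & $\Gamma$ & $\zeta$ & $E$\\ \hline
$\Ran$ & restricted analytic functions & \textbf{no} & \textbf{no} & \textbf{no}\\
$\Rans$ & convergent generalized power series \cite{DS98} & \textbf{no} & yes & \textbf{no}\\
$\RG$ & multisummable series \cite{DS00} & yes & \textbf{no} & \textbf{no}\\
$\RGs$ & generalized multisummable series \cite{RSSa} & yes & yes & \textbf{no}\\ \hline
\end{tabular}
\caption{Definability of the germ at $+\infty$ in $\cP(\cR)$. The positive entries are known from the papers cited, and already hold in $(\cR,\exp)$.}
\label{tab}
\end{table}

\begin{theorem}[See Theorems~\ref{thm:main}, \ref{thm:zeta} and \ref{thm:E}]\label{thm:table}
All the negative entries of Table~\ref{tab} hold. In particular, no restriction of $\Gamma$ to a half-line $(a,+\infty)$ is definable in $\cP(\Ran)$.
\end{theorem}

The statement about $\Gamma$ is a special case of a classification. Recall that a sequence is \emph{P-recursive} if it satisfies a non-trivial linear recurrence with polynomial coefficients.

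\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro}
Let $f:(a,+\infty)\to\R$ be definable in $\cP(\Rans)$. The sequence $(f(n))_{n>a}$ is P-recursive if and only if, for all large $x$,
\begin{equation}\label{eq:exp}
f(x)=r_1(x)\lambda_1^x+\dots+r_s(x)\lambda_s^x,\qquad\text{with } r_j\in\R(x)\text{ and }\lambda_j>0.
\end{equation}
\end{theorem}

A non-zero function \eqref{eq:exp} is asymptotic to $cx^d\lambda^x$ with $d\in\Z$. Hence no function definable in $\cP(\Rans)$ interpolates the factorials, the harmonic numbers, the Catalan numbers or the Motzkin numbers.

\paragraph{State of the art.}
H\"older \cite{Hol87} proved that $\Gamma$ satisfies no algebraic differential equation. This does not decide definability once restricted analytic functions are allowed: the function $\Gamma(1+1/x)$ satisfies no such equation either, and its germ at $+\infty$ is definable in $\Ran$.

Van den Dries, Macintyre and Marker \cite{DMM97} showed in 1997 that $\Gamma$ and $\zeta$ are not definable in $(\Ran,\exp)$. Van den Dries and Speissegger \cite{DS00} excluded $\zeta$ from $(\RG,\exp)$. Whether $\Gamma$ is definable in $(\Rans,\exp)$ stayed open until 2024, when Rolin, Servi and Speissegger \cite{RSSb} gave a negative answer. The proofs in \cite{DMM97,RSSb} describe definable germs by terms and embed them in the field of transseries. For $\Gamma$, the obstruction is the divergence of Stirling's series.

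This obstruction disappears in the Pfaffian closure, which defines the error function and many other germs with divergent expansions. To our knowledge, it has remained open whether $\Gamma$ is definable in $\cP(\Ran)$. This is the most classical instance of the question whether integrals with parameters of functions definable in $(\Ran,\exp)$ are definable in the Pfaffian closure; see \cite[end of \S1]{Opr22}.

On the combinatorial side, many explicit sequences are known not to be P-recursive. This is proved by singularity analysis in \cite{FGS05,FGS10} and by counting zeros in \cite{BGKL08}. We take from the latter paper the passage from a recurrence to a functional equation.

Finally, H\"older's theorem has been widely extended by difference Galois theory \cite{HS08}. Adamczewski, Dreyfus and Hardouin \cite{ADH21} proved that a series in $\C(\!(1/x)\!)$ solving a linear difference equation over $\C(x)$ is rational or differentially transcendental. For first-order equations, Bostan, Di Vizio and Raschel \cite{BDVR24} obtained differential transcendence over the field of convergent series. These results concern differential equations that are polynomial in the unknown function, whereas we must allow arbitrary definable ones.

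\paragraph{Our contributions and techniques.}
We call a germ \emph{$\cR$-differentially algebraic} if it solves an equation $f^{(r)}=g(x,f,\dots,f^{(r-1)})$ with $g$ definable in $\cR$. In Section~\ref{sec:rank} we check that, for the structures of Table~\ref{tab}, this notion does not change when $\cR$ is replaced by $\cP(\cR)$. This rests on a theorem of Lion and Speissegger \cite{LS10}. The idea of studying $\cP(\cR)$ through differential equations over $\cR$ is due to Lion, Miller and Speissegger \cite{LMS03}.

Our main new tool holds for every o-minimal $\cR$.

\begin{theorem}[See Theorem~\ref{thm:comp}]
Let $K$ be the field of germs at $+\infty$ definable in $\cR$. Let $f$ be a germ definable in an o-minimal expansion of $\cR$, and assume that $f$ solves a linear difference equation over $K$. Then $f$ is $\cR$-differentially algebraic if and only if it satisfies a polynomial differential equation over $K$.
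\end{theorem}

To prove it, we turn definable partial derivatives into a Lie algebra of constant matrices, and we compare this algebra with its algebraic hull. A comparison of this kind is used for Ax--Schanuel theorems in \cite{BCFN}. Analytic continuation along the difference equation then reduces Theorem~\ref{thm:intro} to a version of the theorem of \cite{ADH21} for germs, which we prove in the appendix. The argument also gives a strong form of H\"older's theorem: $\Gamma$ solves no differential equation definable in $\cP(\Ran)$.

Section~\ref{sec:remarks} discusses the hypotheses. Section~\ref{sec:other} treats $\zeta$, for which known valuation arguments suffice, and $E$, for which we combine the difference equation with a Borel transform.

\section{On the differential equations satisfied by definable germs}\label{sec:rank}

Definability always allows real parameters. We use freely $C^p$ cell decomposition and definable choice \cite{Dri98}. We write $\cH(\cR)$ for the field of germs at $+\infty$ of functions definable in $\cR$.

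Throughout the paper, $\cS$ is an o-minimal expansion of $\cR$. Replacing $\cS$ by $\cP(\cS)$, we may and do assume that $\cS$ expands $\cP(\cR)$. We set
\[
K=\cH(\cR),\qquad H=\cH(\cS),\qquad \partial=\frac{d}{dx},\qquad (\sigma f)(x)=f(x+1).
\]
The fields $K\subseteq H$ are real closed, and they are stable under $\partial$ and $\sigma^{\pm1}$. Elements of $H$ are eventually monotone, so the fixed field of $\sigma^t$ is $\R$ for every $t\geq1$.

\subsection{Rank and partial derivatives}

A set $X\subseteq\R^{1+m}$ is said to \emph{contain} $y\in H^m$ if $(x,y(x))\in X$ for all large $x$. In a finite $\cS$-definable partition of $\R^{1+m}$, exactly one part contains $y$. We define
\begin{align*}
\rk(y)&=\min\{\dim X-1 : X \text{ is $\cR$-definable and contains } y\},\\
\cl(y)&=\{g(x,y): g \text{ is an $\cR$-definable function}\}\subseteq H.
\end{align*}
The set $\cl(y)$ is a real closed field containing $K(y)$. Definable maps do not increase dimension, so every tuple from $\cl(y)$ has rank at most $\rk(y)$.

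A tuple $z\in H^r$ is \emph{generic} if $\rk(z)=r$. In that case, every $\cR$-definable set containing $z$ includes an open cell containing $z$. Cell decomposition gives two further properties. Every $y$ has a generic subtuple $z$ of length $\rk(y)$ with $\cl(z)=\cl(y)$. If $z$ is generic and $(z,u)$ is not, then $u\in\cl(z)$. In particular, the rank is subadditive and $\rk(y)\leq\trdeg_KK(y)$.

\begin{definition}\label{def:da}
A germ $f\in H$ is \emph{$\cR$-differentially algebraic} if $(f,f',\dots,f^{(r)})$ is not generic for some $r\geq0$. The least such $r$ is the \emph{order} of $f$. Otherwise $f$ is \emph{$\cR$-differentially transcendental}.
\end{definition}

If $f$ has order $r$, then $z=(f,\dots,f^{(r-1)})$ is generic and $f^{(r)}\in\cl(z)$. By the chain rule, $\cl(z)$ is then stable under $\partial$. Thus $f$ is $\cR$-differentially algebraic if and only if $\rk(f,\dots,f^{(N)})$ is bounded in $N$. The germs of order $0$ are the elements of $K$.

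The next construction is standard; see \cite{FK21} for the general theory of such derivations.

\begin{lemma}\label{lem:D}
Let $z=(z_0,\dots,z_{r-1})$ be generic and let $F=\cl(z)$. The formulas $D_j\bigl(g(x,z)\bigr)=\frac{\partial g}{\partial z_j}(x,z)$ define commuting derivations $D_0,\dots,D_{r-1}$ of $F$, whose common kernel is $K$. If $\sigma z\in F^r$, then $\sigma F\subseteq F$ and
\begin{equation}\label{eq:chain}
D_j(\sigma u)=\sum_{l}\sigma(D_lu)\,D_j(\sigma z_l)\qquad\text{for all }u\in F.
\end{equation}
\end{lemma}

\begin{proof}
Every $\cR$-definable $g$ is $C^2$ on an open cell containing $z$. Two functions giving the same germ agree on such a cell. Hence the $D_j$ are well-defined commuting derivations, and they vanish on $K$.

Suppose that all $D_j$ vanish at $u=g(x,z)$. Then all $\partial g/\partial z_j$ vanish on an open cell containing $z$. The fibers of this cell over the $x$-axis are connected, so $g$ depends only on $x$ there. Thus $u\in K$.

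Finally, if $\sigma z=h(x,z)$ and $u=g(x,z)$, then $\sigma u=g(x+1,h(x,z))$, and \eqref{eq:chain} is the chain rule.
\end{proof}

\subsection{Removing the Pfaffian closure}

\begin{fact}[{\cite[Main Theorem and Cor.~1]{LS10}}]\label{fact:LS}
Assume that $\cR$ admits analytic cell decomposition. Every set definable in $\cP(\cR)$ is a finite union of sets $\Pi(A\cap W)$ of the following form. The map $\Pi$ is a coordinate projection, and $A\subseteq\R^n$ is $\cR$-definable. The set $W$ is a $\cP(\cR)$-definable submanifold of an $\cR$-definable $C^2$ manifold $M\subseteq\R^n$. There is an $\cR$-definable $C^1$ distribution $d$ on $M$ such that $T_pW=d(p)$ for all $p\in W$.
\end{fact}

\begin{proposition}\label{prop:pfaff}
Assume that $\cR$ admits analytic cell decomposition. Every $\cP(\cR)$-differentially algebraic germ $f\in H$ is $\cR$-differentially algebraic. In particular, this applies to all germs definable in $\cP(\cR)$.
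\end{proposition}

\begin{proof}
Let $r$ be the order of $f$ over $\cP(\cR)$. Then
\begin{equation}\label{eq:ode}
f^{(r)}=g(x,f,\dots,f^{(r-1)}),
\end{equation}
where $g$ is a $\cP(\cR)$-definable $C^1$ function on an open cell. Let $X$ be the graph of $g$, with coordinates $(x,u_0,\dots,u_r)$. One of the pieces $\Pi(A\cap W)\subseteq X$ given by Fact~\ref{fact:LS} contains $(f,\dots,f^{(r)})$. By definable choice in $\cS$, we can extend this tuple to a tuple $y\in H^{n-1}$ contained in $A\cap W$. Put $\gamma(x)=(x,y(x))$. It is enough to prove that $f^{(N)}\in\cl(y)$ for every $N\geq1$, where $\cl$ refers to $\cR$.

Let $U\subseteq A\cap M$ be an $\cR$-definable $C^{N+1}$ cell of minimal dimension containing $y$. For $p\in U$, consider the vectors $v$ such that
\[
v\in T_pU\cap d(p),\qquad dx(v)=1,\qquad du_j(v)=u_{j+1}(p)\quad(0\leq j<r).
\]
These conditions are $\cR$-definable, and $v=\gamma'(x)$ satisfies them at $p=\gamma(x)$ for large $x$. By minimality, any smaller $\cR$-definable cell containing $y$ is open in $U$. After shrinking $U$, we therefore have an $\cR$-definable $C^N$ vector field $\xi$ on $U$ that satisfies these conditions everywhere.

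Fix a large $x_0$, and let $\eta$ be the integral curve of $\xi$ with $\eta(x_0)=\gamma(x_0)$. We claim that $\eta$ stays in $W$ near $x_0$. In suitable local coordinates $(a,b)$ on $M$, the distribution is given by $db=\Phi(a,b)\,da$ with $\Phi$ of class $C^1$, and $W$ is a graph $b=\beta(a)$. The functions $b\circ\eta$ and $\beta\circ a\circ\eta$ solve the same locally Lipschitz differential equation and agree at $x_0$. This proves the claim.

It follows that $\Pi\circ\eta$ lies in $X$. Hence $u_0\circ\eta$ solves \eqref{eq:ode} with the same initial conditions as $f$, and so it equals $f$ near $x_0$. (For $r=0$ this is immediate.) We obtain $f^{(N)}(x_0)=(\xi^Nu_0)(\gamma(x_0))$, and the function $\xi^Nu_0$ is $\cR$-definable.
\end{proof}

\subsection{Preliminary results for the four structures}

The structures of Table~\ref{tab} are o-minimal and polynomially bounded. They all expand $\Ran$, and $\RGs$ expands $\RG$. The field of exponents of $\RG$ is $\Q$. See \cite{DS98,DS00,RSSa}.

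They also admit analytic cell decomposition. Indeed, by \cite{RS15}, their definable functions are piecewise compositions of the generating functions, field operations and roots. The generating functions are analytic on each open face of the boxes on which they are defined. So every definable function is analytic outside a nowhere dense definable set, and the usual induction on dimension applies.

We need the following descriptions of their germs. Here $\mathbb L$ is the Riemann surface of the logarithm.

\begin{fact}[{\cite[Thm.~B]{DS98}}]\label{fact:an}
Every $u\in\cH(\Rans)$ is given by a series $x^\alpha\sum_{\beta\geq0}c_\beta x^{-\beta}$ with real exponents, which converges absolutely for large $x$. Consequently, $u$ extends holomorphically to some $\{x\in\mathbb L:|x|>C\}$, where it is $O(|x|^\alpha)$.
\end{fact}

Similarly, every element of $\cH(\RGs)$ has the form $x^\alpha g(1/x)$, where $g$ is generalized multisummable in the positive direction \cite{RS15,RSSb}. By the definition in \cite[\S1.4]{RSSa}, this implies the following.

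\begin{fact}\label{fact:G}
Let $u\in\cH(\RGs)$. There are a finite set $I\subset(0,\infty)$, real numbers $\alpha$, $C\geq1$, $q>1$, $\theta>\pi/2$, and functions $u_p$ $(p\geq0)$ holomorphic on
\[
\Omega_p=\bigl\{x\in\mathbb L: |x|>C,\text{ and for each }\kappa\in I,\ |\arg x|<\theta\kappa\text{ or }|x|>C(1+p)^\kappa\bigr\},
\]
such that $|u_p(x)|\leq Cq^{-p}|x|^\alpha$ on $\Omega_p$ and $u=\sum_pu_p$ on $(C,+\infty)$.
\end{fact}

\section{On the nature of the solutions of linear difference equations}\label{sec:main}

A \emph{linear difference equation of order $n$} is an equation $a_n\sigma^nf+\dots+a_0f=0$ with $a_0a_n\neq0$. This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $\cR$ be $\Ran$ or $\Rans$, and let $f$ be a germ definable in some o-minimal expansion of $\cR$. Assume that the sequence $(f(n))$ is P-recursive. Then either $f$ has the form \eqref{eq:exp}, or $f$ is $\cP(\cR)$-differentially transcendental.

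In particular, $\Gamma$ is not definable in $\cP(\Rans)$, and it is $\cP(\Ran)$-differentially transcendental.
\end{theorem}

The last assertion uses that $\Gamma$ is definable in $(\RG,\exp)$. Theorem~\ref{thm:intro} follows, since the functions \eqref{eq:exp} clearly give P-recursive sequences.

\subsection{General strategy and the case of the Gamma function}

Suppose that $f$ is $\cP(\cR)$-differentially algebraic. By Proposition~\ref{prop:pfaff}, it solves a differential equation definable in $\cR$. We will replace this equation by a polynomial one over $K$, and then by a polynomial one over $\R(x)$. For $\Gamma$ all of this can be done at once, so we treat it first.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $f=\Gamma$]
Suppose that $\Gamma\in H$ is $\cR$-differentially algebraic. Then so is $\psi=\Gamma'/\Gamma$, say of order $r$. We apply Lemma~\ref{lem:D} to $z=(\psi,\dots,\psi^{(r-1)})$.

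Since $\sigma\psi-\psi=1/x$, we have $\sigma\psi^{(l)}-\psi^{(l)}\in K$ for all $l$. By \eqref{eq:chain}, each $D_j$ commutes with $\sigma$. Hence $c_j=D_j\psi^{(r)}$ satisfies $\sigma c_j=D_j\sigma\psi^{(r)}=c_j$, and so $c_j\in\R$. The germ
\[
w=\psi^{(r)}-\sum_{j<r}c_j\psi^{(j)}
\]
is killed by every $D_j$, so it lies in $K$. But $w$ is meromorphic on $\C$, with a pole of order $r+1$ at each negative integer. This contradicts Fact~\ref{fact:an}.
\end{proof}

\subsection{Definable relations and algebraic relations}

In this subsection, $\cR$ is an arbitrary o-minimal expansion of the real field. We use the following facts from \cite[Chap.~1]{PS97}.

\begin{fact}\label{fact:PV}
{\rm(a)} Let $F$ be a field with an automorphism $\sigma$ whose fixed field is $\C$. Let $J\subseteq\GL_m$ be an algebraic group over $\C$, and let $A\in J(F)$. There exist $t\geq1$, a field $L=F(Y)$ with $Y\in J(L)$, and an automorphism $\tau$ of $L$ extending $\sigma^t$, such that the fixed field of $\tau$ is $\C$ and
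\[
\tau Y=A_tY,\qquad\text{where }A_t=\sigma^{t-1}(A)\cdots\sigma(A)A.
\]
{\rm(b)} Let $L=\C(x)(Y)$, with $Y\in\GL_m(L)$, be a field with an automorphism $\tau$ whose fixed field is $\C$. Assume that $\tau x=x+t$ and $\tau(Y)Y^{-1}\in\GL_m(\C(x))$. The group $G$ of $\C(x)$-automorphisms of $L$ commuting with $\tau$ is identified, through $g(Y)=Yg$, with a connected algebraic subgroup of $\GL_m(\C)$. Its fixed field is $\C(x)$. For some $T\in\GL_m(\C(x))$, the matrix $T^{-1}Y$ is a generic point of $G$ over $\C(x)$.
\end{fact}

In (a), one divides $F[J]$ by a maximal difference ideal and takes the fraction field of one component. In (b), the group is connected because the shift extends to no proper finite extension of $\C(x)$. The matrix $T$ exists because torsors under connected linear groups over $\C(x)$ are trivial.

\begin{theorem}\label{thm:comp}
Let $v\in H^n$ satisfy $\sigma v=Av$ with $A\in\GL_n(K)$. For every $N\geq0$, the tuple $y=(v,v',\dots,v^{(N)})$ satisfies
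\begin{equation}\label{eq:comp}
\rk(y)\leq\trdeg_KK(y)\leq\rk(y)+n.
\end{equation}
Consequently, a solution $f\in H$ of a linear difference equation over $K$ is $\cR$-differentially algebraic if and only if it is differentially algebraic over the field $K$.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq:comp} for $v=(f,\dots,\sigma^{n-1}f)$, because the shifts of an $\cR$-differentially algebraic germ have the same property. So only the second inequality needs a proof.

Let $m=n(N+1)$. Let $J\subseteq\GL_m$ be the group of block lower triangular matrices whose $N+1$ diagonal blocks, of size $n$, are all equal. By Leibniz's rule, $\sigma y=\mathbf Ay$ with $\mathbf A\in J(K)$. The group $J$ is an extension of $\GL_n$ by a unipotent group, so its tori have dimension at most $n$.

\medskip\noindent\emph{Step 1: a space of derivations.}
Let $r=\rk(y)$, let $z$ be a generic subtuple of length $r$, and let $F=\cl(z)=\cl(y)$. This field is stable under $\sigma^{\pm1}$. The fields $F_\C=F(i)$ and $K_\C=K(i)$ are algebraically closed. We extend $\sigma$ and the derivations $D_j$ of Lemma~\ref{lem:D} to $F_\C$ by $\C$-linearity. Fact~\ref{fact:PV}(a) gives $L=F_\C(Y)$ and $\tau$. The vector $c=Y^{-1}y$ is fixed by $\tau$, so $y=Yc$ with $c\in\C^m$.

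Let $\mathcal D$ be the $L$-vector space of derivations of $L$ whose restriction to $F_\C$ is an $L$-linear combination of the $D_j$. It has three properties.
\begin{itemize}
\item It is closed under brackets. Indeed, choose a transcendence basis $(s_l)$ of $L$ over $F_\C$, and extend the $D_j$ by $D_js_l=0$. Together with the $\partial/\partial s_l$, they form a commuting basis of $\mathcal D$.
\item Its common kernel is $K_\C$. An element killed by all $\partial/\partial s_l$ is algebraic over $F_\C$, hence lies in $F_\C$, and Lemma~\ref{lem:D} applies.
\item It is stable under $D\mapsto\tau^{-1}D\tau$. Indeed, \eqref{eq:chain} shows that $\sigma^{-1}D_j\sigma$ is an $F$-linear combination of the $D_l$.
\end{itemize}

\noindent\emph{Step 2: a Lie algebra of constant matrices.}
The map $\Theta(D)=Y^{-1}D(Y)$ is $L$-linear from $\mathcal D$ to $L\otimes\operatorname{Lie}J$. It is injective: if $DY=0$, then $Dz=0$, so $D$ vanishes on $F_\C$ and on $L$.

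Since $D$ kills the entries of $\mathbf A_t$, we have $\Theta(\tau^{-1}D\tau)=\tau^{-1}\Theta(D)$. So the image of $\Theta$ is stable under $\tau^{-1}$, and its reduced echelon basis has entries in $\C$. This image is therefore $L\otimes\fw$ for a $\C$-subspace $\fw\subseteq\operatorname{Lie}J$.

For $\xi\in\fw$, let $D_\xi\in\mathcal D$ be defined by $D_\xi Y=Y\xi$. Then $[D_\xi,D_\eta]Y=Y[\xi,\eta]$, so $\fw$ is a Lie algebra. The $L$-vector space $\{Dy:D\in\mathcal D\}$ has the basis $D_0y,\dots,D_{r-1}y$, and $Dy=Y\Theta(D)c$. Hence
\begin{equation}\label{eq:r}
\dim_\C\fw c=r.
\end{equation}

\noindent\emph{Step 3: its algebraic hull.}
Let $G$ be the smallest algebraic subgroup of $J$ whose Lie algebra $\fg$ contains $\fw$. It is connected. Let $\pi:\GL_m\to\GL_m/G$ be the quotient map, and choose an affine open set $U$ over $\C$ with $\pi(Y)\in U(L)$.

For $\phi\in\C[U]$, the function $\phi\circ\pi$ is invariant under right translation by $G$. So $\phi(\pi(Y))$ is killed by every $D_\xi$, and it lies in $K_\C$. Thus $\pi(Y)$ is a $K_\C$-point. As $K_\C$ is algebraically closed, $Y\in T\,G(L)$ for some $T\in\GL_m(K_\C)$. Then $T^{-1}y$ is an $L$-point of the orbit $Gc$. With \eqref{eq:r}, this gives
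\[
\trdeg_KK(y)\leq\dim Gc=\dim\fg c\leq r+\dim\fg/\fw.
\]

It remains to show that $\dim\fg/\fw\leq n$. By Chevalley's theorem \cite[7.8 and 7.9]{Bor91}, the derived group $(G,G)$ has Lie algebra $[\fg,\fg]=[\fw,\fw]\subseteq\fw$. Write $G/(G,G)\simeq\mathbb G_m^a\times\mathbb G_a^b$. Every linear subspace of $\C^b$ is an algebraic subgroup of $\mathbb G_a^b$. By minimality of $G$, the algebra $\fw$ therefore maps onto $\operatorname{Lie}\mathbb G_a^b$, and so $\dim\fg/\fw\leq a$. Finally, $a\leq n$, because a maximal torus of $G$ maps onto $\mathbb G_m^a$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

We now return to $\cR=\Ran$ or $\Rans$.

\begin{lemma}\label{lem:descent}
Let $y\in H^m$ satisfy $\sigma y=Ay$ with $A\in\GL_m(\R(x))$. If the entries of $y$ are linearly independent over $\R(x)$, then they are linearly independent over $K$.
\end{lemma}

\begin{proof}
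Let $V$ be the space of rows $\ell\in K^m$ with $\ell y=0$, and suppose that $d=\dim V\geq1$. The map $\ell\mapsto\sigma(\ell)A$ is a bijection of $V$. Let $w$ be the row of Pl\"ucker coordinates of $V$, ordered and normalized so that $w_1=1$. With $B=\bigwedge^dA$, the row $\sigma(w)B$ is a non-zero multiple of $w$. In other words,
\[
w(x)=\frac{w(x+1)B(x)}{\bigl(w(x+1)B(x)\bigr)_1},
\]
and the denominator is not identically zero.

By Fact~\ref{fact:an}, $w$ is holomorphic on a right half-plane. The formula continues it, one vertical strip at a time, to a meromorphic function on $\C$. By the identity theorem, this function agrees with the continuation of Fact~\ref{fact:an} for $|x|>C$. It thus has polynomial growth at infinity, and is rational. So $V$ has a basis over $\R(x)$, contrary to the hypothesis.
\end{proof}

The last ingredient is the following analogue of the theorem of \cite{ADH21}. Our germs need not be Laurent series or meromorphic functions on $\C$, so we prove it in the appendix.

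\begin{proposition}\label{prop:alg}
Let $f\in H$ solve a linear difference equation over $\R(x)$. If $f$ is differentially algebraic over $\R(x)$, then it has the form \eqref{eq:exp}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the recurrence as $\sum_jp_j(n)f(n+j)=0$, with $p_j\in\R[x]$. The germ $\sum_jp_j\sigma^jf\in H$ has arbitrarily large zeros, so it vanishes. Hence $f$ belongs to the set $\mathcal A$ of germs in $H$ whose shifts span a finite-dimensional $\R(x)$-vector space. This set is a ring stable under $\partial$.

Every finite subset of $\mathcal A$ lies in a finite-dimensional $\sigma$-stable space. Applying Lemma~\ref{lem:descent} to a basis of this space, we see that $\mathcal A$ and $K$ are linearly disjoint over $\R(x)$.

Suppose now that $f$ is $\cP(\cR)$-differentially algebraic. By Proposition~\ref{prop:pfaff} and Theorem~\ref{thm:comp}, the monomials in $f,f',f'',\dots$ are linearly dependent over $K$. They belong to $\mathcal A$, so they are linearly dependent over $\R(x)$. Proposition~\ref{prop:alg} completes the proof.
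\end{proof}

\section{Remarks on the hypotheses of the main theorem}\label{sec:remarks}

\paragraph{The role of the difference equation.}
Theorem~\ref{thm:comp} fails for general germs. The germ $h(x)=\Gamma(1+e^{-x})$ is definable in $(\Ran,\exp)$, so it is $\Ran$-differentially algebraic. The monomials in $h,h',\dots$ are power series in $e^{-x}$, and they are linearly independent over $\R$ by H\"older's theorem. The span of finitely many of them has a basis with distinct orders in $e^{-x}$, and such a basis remains independent over $\cH(\Ran)$. So $h$ satisfies no polynomial differential equation over $\cH(\Ran)$. Thus differential transcendence over convergent series does not, by itself, prevent definability.

\paragraph{About the error term.}
The term $n$ in \eqref{eq:comp} cannot be dropped. For $\cR=\Rans$, the pair $(e^x,e^{\sqrt2x})$ has rank $1$ and transcendence degree $2$. What matters for us is that this term does not depend on $N$.

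\paragraph{About formal solutions.}
The proof of Lemma~\ref{lem:descent} applies unchanged to the field of convergent series inside $\C(\!(1/x)\!)$. Together with \cite{ADH21}, it shows that a series solving a linear difference equation over $\C(x)$, of any order, is either rational or differentially transcendental over the convergent series. The first-order case is \cite[Thm.~3]{BDVR24}.

\section{The zeta function and the incomplete Gamma function}\label{sec:other}

\subsection{The zeta function}

The argument for $\zeta$ combines Ostrowski's idea \cite{Ost20} with a valuation bound, in the spirit of \cite{LMS03}.

\begin{theorem}\label{thm:zeta}
The germ of $\zeta$ is not definable in $\cP(\RG)$.
\end{theorem}

\begin{proof}
Suppose that it is, and take $\cR=\RG$. By Proposition~\ref{prop:pfaff}, all derivatives of $\zeta$ lie in a field $F=\cl(z)$ with $z\in H^r$. This field is an elementary extension of $\cR$ generated by $r+1$ elements. Its value group is the quotient of $F^*$ by the germs with a finite non-zero limit. Since $\cR$ is polynomially bounded with field of exponents $\Q$, the Wilkie inequality \cite[\S5]{Dri97} says that this group has dimension at most $r+1$ over $\Q$.

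On the other hand, for every prime $p$, the field $F$ contains
\[
\prod_{j=1}^{p-1}(\partial+\log j)\,\zeta(x)=\sum_{n\geq p}n^{-x}\prod_{j=1}^{p-1}\log\frac jn\ \sim\ c_p\,p^{-x},\qquad c_p\neq0.
\]
The classes of these germs are linearly independent over $\Q$, because the numbers $\log p$ are. This is a contradiction.
\end{proof}

\subsection{The incomplete Gamma function}

An integration by parts and the change of variable $u=e^s$ give
\begin{equation}\label{eq:E}
xE(x+1)+E(x)=e^{-1},\qquad E(x)=\int_0^\infty e^{s-e^s}e^{-xs}\,ds.
\end{equation}

\begin{theorem}\label{thm:E}
The germ of $E$ is definable neither in $\cP(\RGs)$ nor in $\cP(\Rans)$.
\end{theorem}

The theorem follows from Proposition~\ref{prop:pfaff} and the next two lemmas.

\begin{lemma}
Let $\cR$ be polynomially bounded. If $E\in H$ is $\cR$-differentially algebraic, then $E\in K$.
\end{lemma}

\begin{proof}
Suppose that $E$ has order $r\geq1$, and apply Lemma~\ref{lem:D} to $z=(E,\dots,E^{(r-1)})$. With $a=-1/x$, equation \eqref{eq:E} gives
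\begin{equation}\label{eq:tri}
\sigma E^{(l)}\in K+\sum_{j\leq l}\binom lja^{(l-j)}E^{(j)}\qquad(l\geq0).
\end{equation}
So $D_j\sigma z_l=0$ for $l<j$, and $D_j\sigma z_j=a$. By \eqref{eq:chain},
\begin{equation}\label{eq:top}
D_j(\sigma u)=a\,\sigma(D_ju)\qquad\text{whenever }D_lu=0\text{ for all }l>j.
\end{equation}
Let $c=D_{r-1}E^{(r)}$. Applying $D_{r-1}$ to \eqref{eq:tri} with $l=r$, we find $a\,\sigma c=ac+ra'$. This means that $\sigma c-c=-r/x$.

We claim that $c\in K$. Otherwise, let $j$ be the largest index with $w=D_jc\neq0$. By \eqref{eq:top}, $w=D_j\sigma c=a\,\sigma w$. This is impossible, since $a<0$ while $w$ and $\sigma w$ eventually have the same sign.

So $c\in K$, and $c(n)\sim-r\log n$. The compositional inverse of $-c$ is then $\cR$-definable and not polynomially bounded, a contradiction.
\end{proof}

The difference equation \eqref{eq:E} has a level $1^+$, which is a known obstruction to multisummability; see \cite{Imm11}. We give a direct argument that covers the generalized setting.

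\begin{lemma}
The germ $E$ lies neither in $\cH(\RGs)$ nor in $\cH(\Rans)$.
\end{lemma}

\begin{proof}
Otherwise $E=\sum_pu_p$ as in Fact~\ref{fact:G}. (For $\Rans$, take $u_0=E$ and $u_p=0$ for $p\geq1$.) Choose $\kappa\in(0,1)$ at least as large as every element of $I\cap(0,1)$. Choose $\delta\in(0,\pi/2)$ with $\pi/2+\delta<\theta$. Put $\rho_p=2C(1+p)^\kappa$. Then $\Omega_p$ contains
\[
\Sigma_p=\{x:|x|\geq\rho_p,\ |\arg x|\leq\pi/2+\delta\}.
\]
Fix an integer $m\geq|\alpha|+2$ and let $g_p=x^{-m}u_p$, so that $|g_p|\leq Cq^{-p}|x|^{-2}$ on $\Omega_p$. Let $\varphi$ be the $m$-fold antiderivative of $e^{s-e^s}$ that vanishes to order $m$ at $0$. It is entire, it satisfies $|\varphi(s)|\leq e^s$ for $s\geq0$, and its Laplace transform is $x^{-m}E$.

For $|\arg s|\leq\delta$, we set
\[
\varphi_p(s)=\frac1{2\pi i}\int_{\partial\Sigma_p}g_p(x)e^{xs}\,dx,
\]
where the contour is oriented upwards. On its two rays we have $\operatorname{Re}(xs)\leq0$. So $\varphi_p$ is continuous on the closed sector, holomorphic inside, and satisfies
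\begin{equation}\label{eq:phip}
|\varphi_p(s)|\leq Cq^{-p}e^{\rho_p|s|}.
\end{equation}
By Fubini's theorem and Cauchy's formula, the Laplace transform of $\varphi_p$ is $g_p(x)$ for real $x>\rho_p$. Since $\kappa<1$, the series $\widetilde\varphi=\sum_p\varphi_p$ converges locally uniformly. Young's inequality gives a constant $C'$ such that
\begin{equation}\label{eq:order}
|\widetilde\varphi(s)|\leq C'\exp\bigl(C'|s|^{1/(1-\kappa)}\bigr)\qquad\text{for }|\arg s|\leq\delta.
\end{equation}

We claim that $\chi=\varphi-\widetilde\varphi$ vanishes. For large real $x$, let $P$ be the largest integer with $\rho_P\leq x/2$. Then $P$ has the order of magnitude of $x^{1/\kappa}$, so $q^{-P/2}=O(e^{-x})$. Put $\chi_P=\varphi-\sum_{p\leq P}\varphi_p$. We have three estimates, the last two by \eqref{eq:phip}:
\begin{gather*}
\int_0^\infty\chi_P(s)e^{-xs}\,ds=\sum_{p>P}g_p(x)=O(q^{-P}),\\
\chi_P(s)=O(e^{xs/2})\ \text{ for }s\geq0,\qquad \chi(s)-\chi_P(s)=O(q^{-P/2})\ \text{ for }0\leq s\leq1.
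\end{gather*}
Together they give $\int_0^1\chi(s)e^{-xs}\,ds=O(e^{-x/2})$. Hence the entire function
\[
x\mapsto\int_0^{1/2}\chi(s)e^{x(1/2-s)}\,ds
\]
is bounded on the positive axis. It is of exponential type and is bounded on the left half-plane. By the Phragm\'en--Lindel\"of principle it is bounded on $\C$, and it tends to $0$ at $-\infty$, so it vanishes. Thus $\chi=0$ on $[0,1/2]$, and therefore on the whole sector.

So $\varphi$ satisfies \eqref{eq:order}. By Cauchy's estimates, $\varphi^{(m)}$ satisfies a bound of the same form at $s+i\pi$, for large real $s$. But $|\varphi^{(m)}(s+i\pi)|=e^{s+e^s}$, a contradiction.
\end{proof}

\section{Conclusion and open questions}

For the three functions and the four structures of Table~\ref{tab}, taking the Pfaffian closure gives nothing more than adding the exponential. In particular, neither of $\Gamma$ and $\zeta$ is definable in the Pfaffian closure of the expansion of $\Ran$ by the other.

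\medskip
A first question is to describe the P-recursive sequences that can be interpolated in $\cP(\RG)$. They include $n!$, but not $E(n)$, at least by way of the function $E$ itself. Theorem~\ref{thm:comp} applies to $\RG$. However, Lemma~\ref{lem:descent} fails there, because $\psi'\in\cH(\RG)$.

\medskip
A second question concerns non-linear recurrences. For which rational maps $R$ can an orbit $u_{n+1}=R(u_n)$ that converges to a parabolic fixed point be interpolated in $\cP(\Ran)$? Lemma~\ref{lem:D} remains available, but one needs a substitute for the linear group in the proof of Theorem~\ref{thm:comp}.

\appendix
\section{Proof of Proposition~\ref{prop:alg}}

We follow \cite{AS17,ADH21} in relying on the following theorem of Sch\"afke and Singer. We apply it to a space of derivations, which avoids differential algebraic groups. Put $k=\C(x)$.

\begin{fact}[{\cite[Thm.~2, case S]{SS19}}]\label{fact:SS}
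Let $P$ and $Q$ be square matrices over $k$, with $Q$ invertible and $Q'=\sigma(P)Q-QP$. There is an invertible matrix $T$ over $k$ such that $\sigma(T)QT^{-1}$ is constant.
\end{fact}

After rescaling $x$, the same holds for the shift by any $t\geq1$.

\subsection{The Galois group is abelian}

We may assume that $f\neq0$. Let $F\subseteq H(i)$ be the field generated over $k$ by all $\sigma^j\partial^lf$. It is stable under $\sigma^{\pm1}$ and $\partial$. As a differential field, it is generated by finitely many shifts of $f$, each of them differentially algebraic. So it is finitely generated as a field.

For large $N$, the field $F$ is thus generated by the $k$-span of the $\sigma^j\partial^lf$ with $l\leq N$. This space is finite-dimensional and $\sigma$-stable. Let $y\in F^m$ be a basis of it, so that $F=k(y)$ and $\sigma y=Ay$ with $A\in\GL_m(k)$.

Fact~\ref{fact:PV}(a) gives $L=F(Y)$ and $\tau$. We have $y=Yc$ with $c\in\C^m$, so $L=k(Y)$ and Fact~\ref{fact:PV}(b) applies. After a change of the basis $y$, we may assume that $Y$ is a generic point of the connected group $G$. Then $\tau Y=\widetilde AY$ with $\widetilde A\in G(k)$.

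For $\xi\in\fg=\operatorname{Lie}G$, let $\Delta_\xi$ be the $k$-derivation of $L$ with $\Delta_\xi Y=\xi Y$. It commutes with the action of $G$. It preserves $F$, since $\Delta_\xi y=\xi y$.

By a \emph{module} we mean a finite-dimensional $\tau$-stable $k$-subspace of some $F^s$. Let $\fb$ be the $k$-vector space of $k$-derivations of $F$ that preserve every module. For $D\in\fb$ we have $Dy=B_Dy$ for a unique matrix $B_D$ over $k$, and $B_D$ determines $D$. So $\fb$ is finite-dimensional.

\medskip\noindent\emph{Step 1: the restriction of $\Delta_\xi$ to $F$ lies in $\fb$.}
Let the rows of a $d\times s$ matrix $Z$ form a basis of a module, so that $\tau Z=A_ZZ$ with $A_Z\in\GL_d(k)$. The columns of the matrices $g(Z)$, for $g\in G$, solve $\tau u=A_Zu$. Their $L$-span is $G$-stable, hence defined over $k$. No non-zero linear form over $k$ kills all the columns of $Z$, so this span is $L^d$.

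Choose $d$ of these columns that form an invertible matrix $U$. The matrices $U^{-1}Z$ and $U^{-1}g(U)$ are fixed by $\tau$, hence constant. Therefore $B=\Delta_\xi(U)U^{-1}$ is fixed by $G$ and has entries in $k$, and $\Delta_\xi Z=BZ$.

\medskip\noindent\emph{Step 2: $\fb$ is stable under $\Phi D=\tau D\tau^{-1}$ and $\nabla D=\partial D-D\partial$.}
For $\Phi$ this is clear. The derivation $\nabla D$ vanishes on $k$. If $V$ is a module, then so is
\[
V^+=\{(u,\partial u+w):u,w\in V\}.
\]
For $u\in V$ we have $(u,\partial u)\in V^+$, and so $(Du,D\partial u)\in V^+$. This says that $(\nabla D)u\in V$.

\medskip\noindent\emph{Step 3: $\fb$ has a basis of eigenvectors of $\Phi$.}
The maps $\Phi$ and $\nabla$ commute, and $\Phi$ is bijective. For $a\in k$ we have $\Phi(aD)=\tau(a)\Phi D$ and $\nabla(aD)=a'D+a\nabla D$. If $e$ is a column of basis elements, then $\nabla e=Pe$ and $\Phi e=Qe$, with $Q'=\tau(P)Q-QP$.

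By Fact~\ref{fact:SS}, we may take $Q$ constant. Let $Q=Q_sQ_u$ be its multiplicative Jordan decomposition. The matrix $Q_u^{-x/t}$ has polynomial entries, and replacing $e$ by $Q_u^{-x/t}e$ replaces $Q$ by $Q_s$. So $\fb$ has a basis $(e_j)$ with $\Phi e_j=\mu_je_j$ and $\mu_j\in\C^*$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $B_j=B_{e_j}$. Applying $\tau e_j=\mu_je_j\tau$ to $y$ gives $\tau(B_j)\widetilde A=\mu_j\widetilde AB_j$. So $X_j=Y^{-1}B_jY$ satisfies $\tau X_j=\mu_jX_j$. Hence $X_j=u_j\xi_j$, where $\xi_j$ is a constant matrix and $u_j\in L^*$ satisfies $\tau u_j=\mu_ju_j$. For $g\in G$ we have $g(X_j)=g^{-1}X_jg$ and $g(u_j)/u_j\in\C$. Thus each $\xi_j$ is an eigenvector for conjugation by $G$.

By Step~1, $\fg$ lies in the $k$-span of the $B_j$. Since $Y\in G(L)$, conjugation by $Y$ preserves $L\otimes\fg$. So $\fg$ lies in the $\C$-span of the $\xi_j$, and the operators $\ad\xi$ on $\fg$ are simultaneously diagonalizable. In particular they commute, so $[\fg,\fg]$ is central and $(\ad\xi)^2=0$. It follows that $\ad\xi=0$ for all $\xi\in\fg$. Hence $G$ is abelian.

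\subsection{First-order equations}

The vectors $gc$, for $g\in G$, span $\C^m$: a linear form that kills them all also kills $y=Yc$. Since $G$ is abelian, $Ygc=gy\in F^m$. So $Y$ has entries in $F$, and $L=F$.

Write $G\simeq\mathbb G_m^a\times\mathbb G_a^b$, and let $u_1,\dots,u_a,v_1,\dots,v_b\in F$ be the coordinates of $Y$. Then
\[
\tau u_j/u_j\in k,\qquad \tau v_l-v_l\in k,\qquad f\in k[u_1^{\pm1},\dots,u_a^{\pm1},v_1,\dots,v_b].
\]
We finish with the classical argument on poles; compare \cite[\S3]{HS08}.

\medskip\noindent\emph{Additive equations.}
Let $v\in F$ with $h=\tau v-v\in k$. We claim that $v\in k$. After subtracting a rational function from $v$, we may assume that $h$ has no polynomial part and has at most one pole in each class modulo $t\Z$.

Each map $g\mapsto g(v^{(j)})-v^{(j)}$ is a morphism $G\to\mathbb G_a$, and such morphisms form a finite-dimensional vector space. So there is a non-zero $\Lambda\in\C[\partial]$ such that $w=\Lambda v$ is fixed by $G$. Then $w\in k$ and $\Lambda h=\tau w-w$.

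The left-hand side has the same poles as $h$. The right-hand side has either no pole or at least two poles in each class, as one sees from the extreme poles of $w$. So $h=0$ and $v\in\C$, which proves the claim. In particular, all the $v_l$ lie in $k$.

\medskip\noindent\emph{Multiplicative equations.}
Let $u\in F^*$ with $h=\tau u/u\in k$. Then $w=u'/u$ satisfies $\tau w-w=h'/h$, so $w\in k$ by the additive case. The residues of $h'/h$ therefore sum to zero over each class modulo $t\Z$. This means that $h=\mu\,\tau(r)/r$ with $\mu\in\C^*$ and $r\in k^*$.

The germ $\varepsilon=u/r\in H(i)$ satisfies $\varepsilon(x+t)=\mu\,\varepsilon(x)$. By o-minimality, $\varepsilon/|\varepsilon|$ has a limit at $+\infty$, so $\mu>0$. The structure $\cS$ defines the exponential, so $\varepsilon\mu^{-x/t}$ is an element of $H(i)$ fixed by $\sigma^t$. It is thus constant.

Each $u_j$ is therefore a rational function times some $\lambda^x$ with $\lambda>0$. Hence $f$ is a finite sum of such terms, and taking real parts gives \eqref{eq:exp}. \qed

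\end{document}
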